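\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BRV}{\mathrm{BRV}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Bounded and compact integral operators on $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g$ analytic on the unit disk, let $T_gf(z)=\int_0^zf(t)g'(t)\,dt$. We characterize the symbols for which $T_g$ is bounded or compact on $H^\infty$ in terms of arc length and splittings $g=g_1+g_2$. It follows that the symbol of a bounded operator has uniformly bounded quadratic variation on radii. The exponent $2$ is best possible, even for Blaschke products with real zeros. The ordinary radial variation is finite almost everywhere, and is bounded if $g$ is finitely valent, but it can be infinite on a set of dimension one when $T_g$ is compact. We also show that $T_g$ is compact whenever it is weakly compact.
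\end{abstract}
\maketitle

\section{Introduction}

Write $H(\D)$ for the analytic functions on the unit disk $\D$, $H^\infty$ for the bounded ones, and $A$ for the disk algebra. Each $g\in H(\D)$ is the symbol of an integral operator
$$T_gf(z)=\int_0^zf(t)g'(t)\,dt .$$
As in \cite{AJS}, $T[X]$ and $T_o[X]$ are the sets of symbols for which $T_g$ is bounded, respectively compact, on a space $X$. The radial variation of $g$ is
$$V(g,\theta)=\int_0^1|g'(te^{i\theta})|\,dt .$$
We write $g\in\BRV$ if these integrals are bounded in $\theta$, and $g\in\mathcal U$ if they converge uniformly in $\theta$.

Pommerenke \cite{Pom} and Aleman and Siskakis \cite{AS} showed that $T[H^p]=\mathrm{BMOA}$ for $1\le p<\infty$. The case $p=\infty$ was taken up by Anderson, Jovovic and Smith \cite{AJS}. They proved that $\BRV\subseteq T[H^\infty]$, that $\mathcal U\subseteq T_o[H^\infty]\subsetneqq A$, and that no infinite interpolating Blaschke product with zeros in $(0,1)$ lies in $T[H^\infty]$. They asked for function theoretic descriptions of $T[H^\infty]$ and $T_o[H^\infty]$, and whether these are just $\BRV$ and $\mathcal U$. For univalent symbols the answer is yes, by Smith, Stolyarov and Volberg \cite{SSV} in the bounded case and Eklund, Lindstr\"om, Pirasteh, Sanatpour and Wikman \cite{ELPSW} in the compact case. Lin \cite{Lin} treats symbols with $\log g'$ in the Bloch space. An example of Ivanisvili, Logunov, Nazarov and Stolyarov \cite[\S4]{SSV} shows that a general $g\in T[H^\infty]$ may have infinite variation on a radius. For general symbols, Contreras, Pel\'aez, Pommerenke and R\"atty\"a \cite{CPPR} gave dual criteria in terms of Cauchy transforms, and proved that $T_o[H^\infty]=T_o[A]$.

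Let $d_g(a,b)$ be the infimum of $\int_\gamma|g'||dz|$ over the curves $\gamma\subset\D$ from $a$ to $b$, and call $\sup d_g$ the \emph{arc-length diameter} of $g$. The theorem of \cite{SSV} says that a univalent $g$ is in $T[H^\infty]$ exactly when this diameter is finite. We show that an arbitrary $g$ is in $T[H^\infty]$ exactly when
$$\sup_{a,b\in\D}\ \inf_{g_1+g_2=g}\big(d_{g_1}(a,b)+d_{g_2}(a,b)\big)<\infty$$
(Theorem \ref{main}), and we give a little-oh criterion for $T_o[H^\infty]$ (Theorem \ref{compact}). The supremum and infimum cannot be interchanged, even if more summands are allowed (Theorem \ref{nospan}).

We then determine how much of the equality $T[H^\infty]=\BRV$ survives. Every $g\in T[H^\infty]$ has uniformly bounded \emph{quadratic} variation on radii (Theorem \ref{V2}), and $t^2$ is the optimal gauge. Moreover $V(g,\cdot)$ is integrable (Theorem \ref{ae}), although it can be infinite on a set of Hausdorff dimension one, even for compact $T_g$ (Theorem \ref{dim}). In particular $\mathcal U\ne T_o[H^\infty]$. The two univalent theorems extend to all symbols of bounded local valence (Theorem \ref{valent} and Corollary \ref{valento}). For Blaschke products with zeros on a radius, we characterize membership in $\BRV$ and replace the theorem of \cite{AJS} by a sharp $\ell^2$ condition (Theorem \ref{blaschke}). Finally, a bounded noncompact $T_g$ fixes a copy of $\ell^\infty$ (Theorem \ref{compact}); the analogue for $H^p$, $p<\infty$, is due to Miihkinen \cite{Mii}. The last section lists what we leave open.

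\section{$T[H^\infty]$}

It is convenient to replace the operator norm by
$$\|g\|_*=\sup\Big\{\Big|\int_a^bfg'\,dz\Big|:\ a,b\in\D,\ \|f\|_\infty\le1\Big\}.$$
Clearly $\|T_g\|\le\|g\|_*\le2\|T_g\|$ and $\diam g(\D)\le\|g\|_*$. Both $\|g\|_*$ and $d_g$ are conformally invariant, so they make sense on other simply connected domains. We write $X\lesssim Y$ for $X\le CY$, and put $g_r(z)=g(rz)$ and $g^t(z)=g(e^{it}z)$.

\begin{lem}\label{dil}
$\|g_r\|_*\le\|g\|_*$ for $0<r<1$.
\end{lem}

\begin{proof}
We have $\|g^t\|_*=\|g\|_*$ and
\begin{equation}\label{poisson}
g_r=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-r^2}{|1-re^{it}|^2}\,g^t\,dt ,
\end{equation}
so the lemma follows from Fubini's theorem.
\end{proof}

For an arc $I$ of a circle $\T_r=\{|z|=r\}$, $0<r<1$, define
$$E(g,I)=\inf_h\Big(\int_I|g'-h'|\,|dz|+\int_{\T_r\setminus I}|h'|\,|dz|\Big),$$
where $h$ runs over the polynomials. Like \cite[Theorem 1.2]{CPPR}, the next theorem uses duality. Lemma \ref{dil} allows us to apply it on a circle passing through both limits of integration, and this is what produces a splitting of $g$.

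\begin{thm}\label{main}
For every $g\in H(\D)$,
$$\|g\|_*=\sup_IE(g,I)=\sup_{a,b\in\D}\ \inf\big\{d_{g_1}(a,b)+d_{g_2}(a,b):\ g_1,g_2\in H(\D),\ g_1+g_2=g\big\}.$$
Thus $g\in T[H^\infty]$ if and only if these suprema are finite.
\end{thm}

\begin{proof}
If $g=g_1+g_2$, we may integrate $fg_1'$ and $fg_2'$ along different curves from $a$ to $b$. Hence $\|g\|_*$ is at most the third quantity.

Given $a\ne b$, apply an automorphism of $\D$ taking their hyperbolic midpoint to $0$. Then $a$ and $b$ are the endpoints of an arc $I\subset\T_r$. Taking $g_1=g-h$ and $g_2=h$ shows that the infimum in the statement is at most $E(g,I)$. So the first and third quantities are equal once we know that $E(g,I)\le\|g\|_*$ for all $g$ and $I$.

Now $E(g,I)$ is the distance in $L^1(\T_r)$ from $\chi_Ig'$ to the polynomials. Under the pairing $\int f\phi\,dz$, the annihilator of the polynomials is $H^\infty(r\D)$. By the Hahn--Banach theorem,
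\begin{equation}\label{dual}
E(g,I)=\sup\Big\{\Big|\int_Ifg'\,dz\Big|:\ f\in H^\infty(r\D),\ \|f\|_\infty\le1\Big\}.
\end{equation}
The integral is the increment of a primitive of $fg'$, which is Lipschitz on $r\overline\D$. Therefore $E(g,I)\le\|g_r\|_*\le\|g\|_*$.

Finally, let $F=T_gf$ with $\|f\|_\infty\le1$. By the maximum principle and \eqref{dual}, $\diam F(r\D)=\diam F(\T_r)\le\sup_IE(g,I)$. Letting $r\to1$ gives $\|g\|_*\le\sup_IE(g,I)$.
\end{proof}

We often pass to the strip $S=\{|\im w|<\pi/2\}$ by the conformal map $\tau(w)=\tanh(w/2)$ onto $\D$. It takes $\R$ to $(-1,1)$ and the upper edge of $S$ to the upper semicircle. We also use the Gaussians
$$W_\sigma(w)=(\sigma\sqrt\pi)^{-1}e^{-w^2/\sigma^2},\qquad \sigma>0 .$$

One might hope to remove the infimum from Theorem \ref{main}. However, any formula for $\|g\|_*$, even up to constants, must contain one for the Cauchy transform norm
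$$\|p\|_{\mathcal K}=\sup\Big\{\Big|\sum_k\hat p(k)\hat f(k)\Big|:\ f\in H^\infty,\ \|f\|_\infty\le1\Big\}.$$

\begin{prop}\label{Knorm}
Let $p$ be a polynomial, and define $u_\sigma$ on $S$ by $u_\sigma'(w)=W_\sigma(w)p(e^{iw+\pi/2})$. As $\sigma\to\infty$,
$$\|p\|_{\mathcal K}-o(1)\le\|u_\sigma\|_*\le2\|p\|_{\mathcal K}+o(1).$$
\end{prop}

\begin{proof}
For $f\in H^\infty$ we have $\int_\R f(e^{-ix-\pi/2})u_\sigma'(x)\,dx\to\sum\hat p(k)\hat f(k)$, which gives the lower bound. By duality, $\|p\|_{\mathcal K}$ is the infimum of the normalized norms $\|\phi\|_{L^1(\partial\D)}$ of Laurent polynomials $\phi$ such that $p-\phi$ contains only negative powers. Split $u_\sigma$ according to $p=\phi+(p-\phi)$. Join two given points by vertical segments and a piece of the upper edge of $S$ for the first summand, and use the lower edge for the second. The vertical segments contribute $O(1/\sigma)$ and the upper edge at most $\|\phi\|_1+o(1)$. On the lower edge $|p-\phi|\le\|\phi\|_1\sum_{k\ge1}e^{-\pi k}\le\|\phi\|_1$.
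\end{proof}

The first application of Theorem \ref{main} concerns the quadratic variation
$$V_2(g,\theta)=\sup_{0\le r_0<\dots<r_n<1}\Big(\sum_{k=1}^n|g(r_ke^{i\theta})-g(r_{k-1}e^{i\theta})|^2\Big)^{1/2}.$$

\begin{thm}\label{V2}
$V_2(g,\theta)\le\sqrt3\,\|g\|_*$ for every $\theta$.
\end{thm}

\begin{proof}
We may take $\theta=0$. Let $\nu>\|g\|_*$ and $r<1$. Theorem \ref{main}, applied to the upper half of $\T_r$, gives $g_r=g_1+g_2$ with $g_1,g_2$ analytic on $\overline\D$, where $g_1$ has variation $\alpha$ on the upper unit semicircle, $g_2$ has variation $\beta$ on the lower one, and $\alpha+\beta\le\nu$. For real $x_0<\dots<x_n$ put
$$D_k(w)=g_1(\tau(x_k+w))-g_1(\tau(x_{k-1}+w)),\qquad Q(w)=\sum_kD_k(w)\overline{D_k(\bar w)} .$$
On the upper edge of $S$ we have $\sum_k|D_k|\le\alpha$. On the lower edge each $|D_k|\le\nu+\beta$, because $g_1=g_r-g_2$. So the bounded analytic function $Q$ satisfies $|Q|\le\alpha(\nu+\beta)$ on both edges. By the three lines theorem,
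$$\sum_k|D_k(0)|^2=Q(0)\le\alpha(\nu+\beta).$$
The same argument applies to $g_2$. The Minkowski and Cauchy--Schwarz inequalities now give
$$V_2(g_r,0)\le\sqrt{\alpha(\nu+\beta)}+\sqrt{\beta(\nu+\alpha)}\le\sqrt{(\alpha+\beta)(2\nu+\alpha+\beta)}\le\sqrt3\,\nu .$$
Let $r\to1$ and $\nu\to\|g\|_*$.
\end{proof}

This extends Lemma 2.6 and Proposition 2.7 of \cite{AJS} from $\BRV$ to $T[H^\infty]$.

\begin{cor}
Every $g\in T[H^\infty]$ has a nontangential limit at each point of the circle. Hence $T_B$ is unbounded if $B$ is an interpolating Blaschke product with infinitely many zeros in one nontangential approach region.
\end{cor}

\begin{proof}
Finite quadratic variation gives radial limits, and these are nontangential limits by Lindel\"of's theorem. A nontangential limit forces $(1-|z|)B'(z)\to0$ in the region, whereas this quantity is bounded away from $0$ at the zeros of $B$.
\end{proof}

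We return to the ordinary variation. Gaussians on a strip also appear in \cite{SSV}, as a partition of unity. Here a single convolution is enough.

\begin{lem}\label{gauss}
Let $g\in\BRV$ and $u(w)=g(e^{i\theta}\tau(w))$. Then, with norms in $L^1(\R)$,
$$V(g,\theta)+V(g,\theta+\pi)=\|u'\|_1\le e^{\pi^2/(4\sigma^2)}\|g\|_*+\sigma\|u''\|_1,\qquad\sigma>0 .$$
\end{lem}

\begin{proof}
If $\phi$ is measurable and $|\phi|\le1$ on $\R$, then $f=\phi*W_\sigma$ is entire and $|f|\le e^{\pi^2/(4\sigma^2)}$ on $S$. Since $\int_\R\phi\,(u'*W_\sigma)=\int_\R fu'$, we get $\|u'*W_\sigma\|_1\le e^{\pi^2/(4\sigma^2)}\|g\|_*$. Also
$\|u'-u'*W_\sigma\|_1\le\|u''\|_1\int_\R|s|W_\sigma(s)\,ds\le\sigma\|u''\|_1$.
\end{proof}

\begin{thm}\label{ae}
If $g\in T[H^\infty]$, then $\int_0^{2\pi}V(g,\theta)\,d\theta\lesssim\|g\|_*$, and $|g'|\,dx\,dy$ is a Carleson measure.
\end{thm}

\begin{proof}
By Lemma \ref{dil} and monotone convergence, we may assume that $g$ is analytic on $\overline\D$. With $u$ as in Lemma \ref{gauss}, the substitution $t=\tau(x)$ gives
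$$\|u''\|_1\le\int_{-1}^1\big((1-|t|)|g''(te^{i\theta})|+|g'(te^{i\theta})|\big)\,dt .$$
By Cauchy's formula, the integral means satisfy $(1-t)M_1(t,g'')\lesssim M_1(\frac{1+t}2,g')$. Hence $\int\|u''\|_1\,d\theta\lesssim\int V(g,\theta)\,d\theta$. Integrating Lemma \ref{gauss} in $\theta$, with $\sigma$ a small absolute constant, proves the first assertion. Applying it to $g$ composed with automorphisms yields
$$\sup_{a\in\D}\int_\D\frac{1-|a|^2}{|1-\bar az|^2}\,|g'(z)|\,dx\,dy\lesssim\|g\|_* ,$$
which is the Carleson condition \cite[Lemma VI.3.3]{Gar}.
\end{proof}

Say that $g$ has \emph{bounded local valence} if, for some $p$ and $\rho>0$, it takes no value more than $p$ times in any pseudo-hyperbolic disk of radius $\rho$. This covers finitely valent functions and those with $\log g'$ in the Bloch space.

\begin{thm}\label{valent}
If $g$ has bounded local valence, then $g\in T[H^\infty]$ if and only if $g\in\BRV$.
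\end{thm}

\begin{proof}
Only necessity needs proof. Cartwright's theorem \cite[Theorem 2.3]{Hay} states that if $v\in H(\D)$ takes no value more than $p$ times, then
$$|v(z)|\le C_p\max_{k\le p}|\hat v(k)|\,(1-|z|)^{-2p}.$$
So those $v$ with $v(0)=0$ and $\max_{k\le p}|\hat v(k)|=1$ form a locally bounded family with no constant limit function. By Montel's theorem and homogeneity, every $v$ of valence at most $p$ satisfies $|v''(0)|\le C_p'\int_{-1/2}^{1/2}|v'(s)|\,ds$.

Let $u(w)=g(re^{i\theta}\tau(w))$ with $0<r\le1$. For real $x$, the pseudo-hyperbolic distance from $\tau(w)$ to $\tau(x)$ is $|\tau(w-x)|$. By the Schwarz--Pick lemma there is $\eta=\eta(\rho)>0$ such that $u$ has valence at most $p$ in each disk $|w-x|<\eta$. Apply the last inequality to $v(s)=u(x+\eta s)$ and integrate in $x$. This gives
\begin{equation}\label{reverse}
\|u''\|_1\le C(p,\rho)\|u'\|_1 .
\end{equation}
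For $r<1$, Lemma \ref{gauss} with $\sigma=1/(2C(p,\rho))$ now shows that $V(g_r,\theta)\lesssim\|g_r\|_*\le\|g\|_*$. Let $r\to1$.
\end{proof}

For the rest of this section $B$ is an infinite Blaschke product with zeros $0\le a_1\le a_2\le\cdots$. The behavior of such a product is governed by one radius.

\begin{lem}\label{oneradius}
There is an absolute constant $C$ such that
$$\|T_B\|\le C+\sup_{0<x<1,\ \|f\|_\infty\le1}\Big|\int_0^xfB'\,dt\Big|,\qquad \sup_\theta V(B,\theta)\le C+V(B,0).$$
\end{lem}

\begin{proof}
By symmetry consider $z=re^{i\theta}$ with $0<\theta\le\pi$, and put $r_\theta=1-\theta/30$. If $r\ge r_\theta$ and $0\le a<1$, then $|1-az|\ge|1-z|/2\ge6(1-r)$, while $|(1-a/z)-(1-a\bar z)|\le3(1-r)$. So each term of
$$\frac{zB'(z)}{B(z)}=\sum_k\frac{1-a_k^2}{(1-a_k/z)(1-a_kz)}$$
has argument in $[-\pi/6,\pi/6]$. Thus $|B'|\le2\,\partial|B|/\partial r$, and
\begin{equation}\label{tail}
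\int_{r_\theta}^1|B'(re^{i\theta})|\,dr\le2 .
\end{equation}
To reach an arbitrary $re^{i\theta}$, go along the real axis to $x=\min(r,r_\theta)$, along $\T_x$ to $xe^{i\theta}$, and then radially. The second piece has length at most $\theta$, and $|B'|\le30/\theta$ on it. With \eqref{tail}, this proves the first inequality.

For the second, let $h(w)=B(e^{-w})$, so that $|h'(w)|\le1/(2\re w)$ and $V(B,\theta)=\int_0^\infty|h'(s+i\theta)|\,ds$. By this bound and \eqref{tail}, the range $s\le4\theta$ contributes $O(1)$. For $s>4\theta$, use the subharmonicity of $|h'|$ in the upper half-disk with center $s$ and radius $s/2$. Its curved side has harmonic measure $O(\theta/s)$ at $s+i\theta$, so
$$|h'(s+i\theta)|\le\frac1\pi\int_0^\infty\frac{\theta\,|h'(t)|}{(s-t)^2+\theta^2}\,dt+\frac{C\theta}{s^2}.$$
Integrate over $s>4\theta$.
\end{proof}

Put $M_k=\max\{|B(t)|:a_k\le t\le a_{k+1}\}$. In the interpolating case treated in \cite[Theorem 2.10]{AJS}, the $M_k$ are bounded below. Part (iii) below also shows that Theorem \ref{V2} is sharp. It rests on cancellation at high frequency, as does the example in \cite[\S4]{SSV}.

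\begin{thm}\label{blaschke}
For Blaschke products with zeros in $[0,1)$ the following hold.
\begin{enumerate}
\item[(i)] $B\in\BRV$ if and only if $\sum M_k<\infty$. In this case $T_B$ is bounded.
\item[(ii)] If $T_B$ is bounded, then $\sum M_k^2<\infty$.
\item[(iii)] If $\Phi\ge0$ is increasing and $\Phi(t)/t^2\to\infty$ as $t\to0$, there is $B$ with $T_B$ bounded and $\sum\Phi(M_k)=\infty$.
\item[(iv)] There is $B$ with $T_B$ unbounded and $\sum M_k^p<\infty$ for all $p>1$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $a_k=\tau(x_k)$. Up to a unimodular constant,
$$u(w)=B(\tau(w))=\prod_k\tanh\frac{x_k-w}2 .$$
On $\R$, $\log|u|$ is concave between consecutive zeros, and $|u|$ decreases to the left of $x_1$. Hence $V(B,0)=|B(0)|+2\sum M_k$, and (i) follows from Lemma \ref{oneradius}. Part (ii) follows from Theorem \ref{V2}.

The two examples share a construction. Divide $[0,\infty)$ into consecutive half-open intervals $J_n$, $n\ge1$, with integer lengths $L_n\ge4n$. For (iii) let $Z_n=\frac1n\Z$. For (iv) let $Z_n$ be $\Z$ with each point repeated $2n$ times. Let $\{x_k\}$ consist of the points of $Z_n\cap J_n$, $n\ge1$; then $\sum e^{-x_k}<\infty$, which is the Blaschke condition. Let $P_n$ be the Blaschke product on $S$ with zeros $Z_n$, real on $\R$. For $x\in J_n$ let $D(x)$ be the distance to the ends of $J_n$, and set $J_n'=\{x\in J_n:D(x)\ge n\}$.

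The products $u$ and $P_n$ have the same zeros in $J_n$. If $x\in J_n'$ and $|w-x|\le1$, a factor with zero $y\notin J_n$ equals $\pm1+O(e^{-|y-x|})$, and these errors sum to $O(ne^{-D(x)})$. So for large $n$, with the right sign for $P_n$,
\begin{equation}\label{compare}
u(w)=\big(1+O(ne^{-D(x)})\big)P_n(w),\qquad x\in J_n',\ |w-x|\le1 .
\end{equation}
By Cauchy's estimate, $\int_{J_n'}|u'-P_n'|\lesssim ne^{-n}$. Every $x\in J_n$ is within distance $1$ of $n$ zeros, so $|u(x)|,|u'(x)|\le\kappa^n$ with an absolute $\kappa<1$. As $J_n\setminus J_n'$ has length $2n$,
\begin{equation}\label{L1}
u'-\sum_n\chi_{J_n'}P_n'\in L^1(0,\infty).
\end{equation}

(iii) Put $q_n=e^{-\pi^2n/2}$. Since $P_n(w+1/n)=-P_n(w)$ and $|P_n|\le1$ on $S$,
$$P_n(w)=\sum_{m\ \mathrm{odd}}c_me^{i\pi nmw},\qquad|c_m|\le q_n^{|m|}.$$
Split this as $P_n^++P_n^-$ according to the sign of $m$. Then $|(P_n^\pm)'(x\pm iy)|\lesssim nq_ne^{-\pi ny}$ for $y\ge0$. Move the path of integration toward the upper edge of $S$ for $P_n^+$, and toward the lower edge for $P_n^-$. For every interval $J\subset J_n$ and $f\in H^\infty(S)$ we obtain
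$$\Big|\int_JfP_n'\,dx\Big|\lesssim(q_n+nL_nq_n^2)\|f\|_\infty .$$
By \eqref{L1} and Lemma \ref{oneradius}, $T_B$ is bounded provided $\sum nL_nq_n^2<\infty$.

At a point $x$ midway between two zeros of $P_n$, the convexity of $\log\coth$ gives
$$-\log|P_n(x)|=\sum_{j\in\Z}\log\coth\frac{|j+1/2|}{2n}\le n\int_\R\log\coth\frac{|s|}2\,ds=\frac{\pi^2n}2 .$$
By \eqref{compare}, for large $n$ the block $J_n$ supplies at least $nL_n/2$ indices $k$ with $M_k\ge q_n/2$. Choose $\eps_n>0$ with $\sum\eps_n<\infty$ and $\sum\eps_nq_n^{-2}\Phi(q_n/2)=\infty$, and take $L_n=4n+\lceil\eps_n/(nq_n^2)\rceil$.

(iv) Here $P_n=P^{2n}$, where $P$ has simple zeros at the integers. On $[0,1]$, $|P|$ has a strict maximum $\mu<1$ at $1/2$. Take $L_n=4n+\lceil\mu^{-2n}\rceil$. Each unit interval between integers carries one nonzero $M_k$, which is $O(\mu^{2n})$ in $J_n'$ and at most $\kappa^n$ in the rest of $J_n$. So $\sum M_k^p<\infty$ for $p>1$.

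We have $P^{2n}\gtrsim\mu^{2n}$ for $|x-1/2|\le1/n$, and $|P|\le\mu'<\mu$ on the part of $[0,1]$ where $\cos2\pi x>0$. Hence for large $n$
$$\int_0^1P_n'(x)\sin2\pi x\,dx=-2\pi\int_0^1P(x)^{2n}\cos2\pi x\,dx\gtrsim\frac{\mu^{2n}}n .$$
By periodicity the integral over $J_n'$ is $\gtrsim1/n$. Since $\sin2\pi w$ is bounded on $S$, \eqref{L1} shows that $T_B$ is unbounded.
\end{proof}

\begin{rem}
The Blaschke product with zeros $1-1/k^2$, left undecided in \cite[\S4]{AJS}, belongs to $\BRV$. Indeed, on $[a_k,a_{k+1}]$ the factors with zeros $a_k,\dots,a_{2k}$ have modulus at most $3/4$, so $M_k\le(3/4)^k$.
\end{rem}

\section{$T_o[H^\infty]$}

We use three facts from \cite{AJS}. A bounded $T_g$ is compact if and only if $\|T_gf_n\|_\infty\to0$ for every bounded sequence $f_n$ tending to $0$ locally uniformly (Proposition 3.1 there). If $g\in\mathcal U$, in particular if $g'\in H^1$, then $T_g$ is compact (Proposition 3.4). A compact $T_g$ maps $H^\infty$ into $A$ (Corollary 3.8). The next theorem contains the converse of the third fact. We write $\ell$ for length.

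\begin{thm}\label{compact}
For $g\in H(\D)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $g\in T_o[H^\infty]$;
\item[(b)] $\|g-g_r\|_*\to0$ as $r\to1$;
\item[(c)] $\sup\{E(g,I):\ell(I)\le\delta\}\to0$ as $\delta\to0$;
\item[(d)] $T_g(H^\infty)\subseteq A$;
\item[(e)] $T_g$ is weakly compact on $H^\infty$;
\item[(f)] $T_g$ is bounded on $H^\infty$, and is bounded below on no subspace isomorphic to $\ell^\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). As in \cite[Theorem 3.5]{AJS}, we use rotations. A change of variable gives
$$T_{g^t}f-T_gf=\big(T_g(f^{-t}-f)\big)^t+\big((T_gf)^t-T_gf\big).$$
As $t\to0$, both terms tend to $0$ in norm, uniformly for $\|f\|_\infty\le1$. For the first, this follows from the sequential criterion above. For the second, the image of the unit ball is relatively compact in $A$, hence equicontinuous. Thus $\|g^t-g\|_*\to0$, and \eqref{poisson} gives (b).

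(b)$\Rightarrow$(c). Since $E(\cdot,I)$ is a seminorm, $E(g,I)\le\|g-g_r\|_*+\ell(I)\|g_r'\|_\infty$.

(c)$\Rightarrow$(a). By \eqref{dual}, $E(g,I)$ is subadditive in $I$. So it is bounded, and $T_g$ is bounded. If $F=T_gf$ with $\|f\|_\infty\le1$, then $\|F^t-F\|_\infty\le\sup\{E(g,I):\ell(I)\le|t|\}$. By \eqref{poisson}, $T_g$ is the norm limit of the compact operators $f\mapsto(T_gf)_r$.

Condition (a) implies (d) and (e). Each of these implies (f), by the closed graph theorem and because $\ell^\infty$ is neither separable nor reflexive.

(f)$\Rightarrow$(a). Suppose that $T_g$ is bounded but not compact. There are $\delta>0$, functions $f_n\to0$ locally uniformly with $\|f_n\|_\infty\le1$, and points $r_n\zeta_n$, $|\zeta_n|=1$, with $|T_gf_n(r_n\zeta_n)|\ge3\delta$. We may assume $\zeta_n\to\zeta$. Since $T_gf_n\to0$ locally uniformly, for large $n$ there are $s_n<r_n$ with $s_n\to1$ and
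$$\Big|\int_{s_n\zeta_n}^{r_n\zeta_n}f_ng'\,dz\Big|\ge2\delta .$$
With $\alpha_n=(1-s_n)^{1/2}$ and $\beta_n=(1-r_n)^2$, set
$$p_n(z)=\frac{\alpha_n}{\alpha_n+1-\bar\zeta_nz}\cdot\frac{1-\bar\zeta z}{\beta_n+1-\bar\zeta z}.$$
Both factors are bounded by $1$, so
$$\int_{s_n}^{r_n}\frac{|1-p_n(t\zeta_n)|}{1-t}\,dt\le\frac{1-s_n}{\alpha_n}+\frac{\beta_n}{1-r_n}\to0 .$$
As $g$ is bounded, $|g'(z)|\lesssim1/(1-|z|)$. Therefore $\|T_g(p_nf_n)\|_\infty\ge\delta/2$ for large $n$.

Each $p_n$ is in $A$ and vanishes at $\zeta$, and $p_n\to0$ uniformly outside any neighborhood of $\zeta$. Passing to a subsequence, we can make the sets $\{|p_n|>2^{-n}\}$ disjoint, and then $\sum|p_n|\le2$. So $Rc=\sum c_np_nf_n$ defines a bounded operator $R:\ell^\infty\to H^\infty$. By Rosenthal's theorem \cite{Ros}, a bounded operator $U$ on $\ell^\infty$ with $\inf\|Ue_n\|>0$ is bounded below on $\ell^\infty(M)$ for some infinite set $M$. Applied to $U=T_gR$, this contradicts (f).
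\end{proof}

\begin{cor}\label{valento}
If $g$ has bounded local valence, then $g\in T_o[H^\infty]$ if and only if $g\in\mathcal U$.
\end{cor}

\begin{proof}
Let $T_g$ be compact. Then $g\in\BRV$ by Theorem \ref{valent}. Apply Lemma \ref{gauss} to $g-g_r$, and estimate the second derivatives of its two terms by \eqref{reverse}. We get
$$\sup_\theta V(g-g_r,\theta)\le e^{\pi^2/(4\sigma^2)}\|g-g_r\|_*+C\sigma,$$
with $C$ independent of $r$ and $\sigma$. By Theorem \ref{compact}(b), the left side tends to $0$ as $r\to1$. Since $g_r\in\mathcal U$, also $g\in\mathcal U$.
\end{proof}

\begin{rem}\label{zigzag}
Form a Jordan domain by attaching to a square a sequence of disjoint thin zigzag corridors shrinking to a point. Let each contain points at arc-length distance $1$ from the square, but none at distance more than $2$. A Riemann map $g$ lies in $A$ and has finite arc-length diameter, so $g\in T[A]$ by \cite[Proposition 2.17]{AJS}. But $g\notin\mathcal U$, since a compact subset of the domain meets only finitely many corridors. Hence $T_o[A]=T_o[H^\infty]\ne T[A]$, as can also be deduced from \cite{ELPSW}. By Theorem \ref{compact}, this $g\in A\cap\BRV$ does not satisfy $T_g(H^\infty)\subseteq A$, contrary to a sentence in the introduction of the arXiv version of \cite{CPPR}.
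\end{rem}

The remaining two examples are built in the upper half-plane $\HH$. Let $\omega_J$ denote the harmonic measure of an interval $J\subset\R$, and let $H_J$ be analytic with $\re H_J=\omega_J$. For $m\ge3$ put
$$\lambda_m=\log m+2\log\log m,\qquad\text{so that}\quad\sum_me^{-\lambda_m}<\infty .$$

\begin{lem}\label{gaps}
For each $m\ge3$ let $\mathcal J_m$ be a finite family of open intervals of equal length. Suppose that the intervals of all the families are pairwise disjoint and lie in a bounded set. For $J\in\mathcal J_m$ with center $x_J$, let
$$F_J(z)=\frac{e^{\lambda_m(H_J(z)-1)}}{\lambda_m}\,\frac{|J|^2}{(z-x_J+i|J|)^3}.$$
If $G'=\sum_J\pm F_J$, with any signs, then $g(z)=G\big(i\frac{1+z}{1-z}\big)$ belongs to $T_o[H^\infty]$.
\end{lem}

\begin{proof}
The series converges locally uniformly because $\sum|J|^2<\infty$. Let $f\in H^\infty(\HH)$ with $\|f\|_\infty\le1$. Then $fF_J$ has a bounded primitive $\Psi_J$, continuous up to $\R$, with
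$$\Psi_J(x)=\int_{-\infty}^xfF_J\,dt=-\int_x^\infty fF_J\,dt .$$
Always $|\Psi_J(x)|\lesssim1/\lambda_m$. If $x\notin J$, one of the two half-lines misses $J$, and $\omega_J=0$ on it. Hence in that case
$$|\Psi_J(x)|\lesssim e^{-\lambda_m}\big(1+|x-x_J|/|J|\big)^{-2}.$$
The last factor has bounded sum over $J\in\mathcal J_m$, and $x$ lies in at most one of all the intervals. Apply the maximum principle to finite sums of the $\pm\Psi_J$ and pass to the limit. We find that the part of $G$ with $m\ge M$ has seminorm
$$\|\cdot\|_*\lesssim\lambda_M^{-1}+\sum_{m\ge M}e^{-\lambda_m},$$
which tends to $0$. The other part, transferred to $\D$, has derivative in $H^1$. Thus $T_g$ is a norm limit of compact operators.
\end{proof}

\begin{thm}\label{dim}
There is $g\in T_o[H^\infty]$ such that $\{\theta:V(g,\theta)=\infty\}$ has Hausdorff dimension one. In particular, $\mathcal U\subsetneqq T_o[H^\infty]$.
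\end{thm}

\begin{proof}
Let $n_m=2+\lfloor\sqrt{\log m}\rfloor$. Start at stage $3$ with $[0,1]$. At stage $m$, divide each surviving interval, of length $L_m$, into $n_m$ equal parts. Put the interior of the second part into $\mathcal J_m$, and let the other parts survive. Let $X$ be the limit set, and let $\mu$ be the probability measure on $X$ giving equal mass to the survivors of each stage. This mass is $L_m\prod_{l<m}n_l/(n_l-1)=L_{m+1}^{1-o(1)}$. Therefore $\mu(I)\le C_s|I|^s$ for all intervals $I$ and all $s<1$, and sets of positive $\mu$-measure have dimension one.

Choose the signs in Lemma \ref{gaps} independently, each with probability $1/2$. Fix $x\in X$. The corresponding radius becomes the geodesic from $i$ to $x$. For large $m$, let $\gamma_m$ be the part of this geodesic where $L_m\le\im z\le2L_m$. These arcs are disjoint, have length at least $L_m$, and lie within $3L_m$ of $x$. Let $J\in\mathcal J_m$ be the interval removed from a survivor containing $x$. On $\gamma_m$ we have $\omega_J\ge c/n_m$, so for large $m$
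$$|F_J|\ge\frac{c\,e^{c\lambda_m/n_m}}{\lambda_m\,n_m^2\,(\log m)^2}\cdot\frac1{mL_m}\ge\frac1{mL_m}.$$
Given the other signs, at each point at least one choice of the sign of $F_J$ makes $|G'|\ge|F_J|$. Thus
$$Y_m=\int_{\gamma_m}\min\Big(|G'|,\frac1{mL_m}\Big)|dz|\le b_m:=\frac{\ell(\gamma_m)}{mL_m}$$
has expectation at least $b_m/2$. It follows that each partial sum of $\sum Y_m$ is at least a quarter of the corresponding partial sum of $\sum b_m$, with probability at least $1/3$. Since $\sum b_m=\infty$, the variation on this radius is infinite with probability at least $1/3$. By Fubini's theorem, some choice of signs makes it infinite on a set of $\mu$-measure at least $1/3$.
\end{proof}

With \cite{CPPR} and Remark \ref{zigzag}, this decides the three inclusions left open at the end of \cite{AJS}:
$$\mathcal U\subsetneqq T_o[H^\infty]=T_o[A]\subsetneqq T[A].$$

Theorem \ref{main} suggests that $T[H^\infty]$ might simply be the linear span of the functions of finite arc-length diameter. This is false, so the splitting has to depend on $a$ and $b$.

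\begin{thm}\label{nospan}
There is $g\in T_o[H^\infty]$ that is not a finite sum of analytic functions of finite arc-length diameter.
\end{thm}

\begin{proof}
Let $s_m=2^{-m^2}$ and $t_m=2^{-m}s_m$, so that $t_{m-1}=2^ms_m$. The only node of generation $3$ is $0$. A node $y$ of generation $m$ has the children $y+ks_m$, $0\le k\le m$, and contributes to $\mathcal J_m$ the intervals
$$\big(y+(k-1)s_m+t_m,\ y+ks_m-t_m\big),\qquad1\le k\le m .$$
The intervals of $y$ and its descendants lie within $(m+1)s_m<t_{m-1}$ of $y$. Hence all the intervals are disjoint, and distinct nodes of generation $m$ are at least $s_{m-1}$ apart. Take $G'=\sum F_J$ in Lemma \ref{gaps}. Suppose that $G=h_1+\dots+h_N$, where each $h_j$ has finite arc-length diameter and hence is bounded. Constants below may depend on $N$ and the $h_j$, but not on $m$.

\emph{Step 1: short curves.} For a node $y$ of generation $m$, let $\Gamma_m(y)$ be the semicircle in $\HH$ with center $y$ and radius $t_{m-1}$. It encloses the semicircles of the children of $y$. Starting from $y_3=0$, let $y_{m+1}$ be a child $y$ of $y_m$ that maximizes
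$$\sum_jd_{h_j}\big(\Gamma_m(y_m),\Gamma_{m+1}(y)\big),$$
and call the maximum $\eps_m$. A curve from $i$ to $\Gamma_M(y_M)$ crosses all the earlier $\Gamma_m(y_m)$ in turn, so $\sum\eps_m\le\sum_j\sup d_{h_j}<\infty$. Thus $\eps_m<1/m$ for infinitely many $m$. We let $m\to\infty$ through these values.

Substitute $y_m+s_mz$ for $z$, keeping the names of the functions. The intervals of $y_m$ become $(k-1+2^{-m},k-2^{-m})$. For each $j$ and each $0\le l\le N+1$, there is a curve in $\HH$ along which $\int|h_j'||dz|<1/m$ and which joins
$$U=\{z\in\HH:|z|\ge2^m\}\quad\text{to}\quad U_l=\{z\in\HH:|z-l|\le2^{-m}\}.$$

\emph{Step 2: one summand is large at two points.} For $1\le k\le N+1$, let $I_k=(k-1,k)$ and $z_k=k-\frac12+\frac i2$. At $z_k$, the harmonic measure of $I_k$ is $1/2$, and that of each complementary half-line is $1/4$. So the term of $G'(z_k)$ from the $k$th interval of $y_m$ has modulus comparable to $e^{-\lambda_m/2}/\lambda_m$. The other intervals of $y_m$ contribute $O(e^{-3\lambda_m/4})$.

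The remaining intervals of generation $m$ are at distance at least $2^m$, and contribute $O(2^{-m})$. Any other generation consists of disjoint intervals of a common length $\Lambda$ in the new variable, and contributes $O(\min(\Lambda,1/\Lambda))$. These bounds also sum to $O(2^{-m})$. Hence $|G'(z_k)|\ge m^{-1/2-o(1)}$. By the pigeonhole principle, a single summand $h$ satisfies
\begin{equation}\label{large}
|h'(z_k)|\ge m^{-1/2-o(1)}
\end{equation}
for two different values of $k$.

\emph{Step 3: an auxiliary subharmonic function.} Put
$$f(z)=\frac{z(z-1)\cdots(z-N-1)}{(z+i)^{N+3}},\qquad\psi(z)=f(z)h(z)+\int_z^{z+i\infty}f'h\,dw .$$
Then $\psi'=fh'$ and $|\psi(z)|\lesssim1/(1+|z|)$. Since $f(l)=0$, the oscillation of $\psi$ on $U_l$ is $O(2^{-m})$. Let $K$ be the union of $U$, the $U_l$, and the curves of Step 1 for $h$. We conclude that for some constant $C_1$, $|\psi|\le C_1$ on $\HH$ and $|\psi|\le C_1/m$ on $K$. Therefore
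$$v=\frac{\log^+(m|\psi|/C_1)}{\log m}$$
is continuous and subharmonic, satisfies $0\le v\le1$, and vanishes on $K$.

\emph{Step 4: the contradiction.} Take either of the two indices $k$. By \eqref{large} and Cauchy's estimate, there is $w_k$ with $|w_k-z_k|=1/\log m$ and $v(w_k)\ge1/2-o(1)$. Let $O_k$ be the component of $\{v>0\}$ containing $w_k$. The set $K$ contains a crosscut of $\HH$ from each of $0,\dots,N+1$ to $\infty$. So the real boundary points of $O_k$ lie in the closure of one component $I$ of $\R\setminus\{0,\dots,N+1\}$. The function $v\chi_{O_k}$ is subharmonic and bounded by $1$, so $v\chi_{O_k}\le\omega_I$. Since $\omega_I(w_k)\le1/4+o(1)$ unless $I=I_k$, we must have $I=I_k$. In particular, the components $O_k$ and $O_{k'}$ for our two indices are disjoint.

Now $Q_k=\omega_{I_k}-v\chi_{O_k}$ is nonnegative and superharmonic, and $Q_k(w_k)=o(1)$. Let $\Delta=\{|z-i|<1/2\}$. The mean value inequality on a hyperbolic disk about $w_k$, with a fixed radius large enough to contain $\Delta$, gives $\int_\Delta Q_k\,dx\,dy=o(1)$. The same holds for $Q_{k'}$. But $O_k$ and $O_{k'}$ are disjoint, so
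$$Q_k+Q_{k'}\ge\min(\omega_{I_k},\omega_{I_{k'}})\ge c>0\quad\text{on }\Delta .$$
This is a contradiction.
\end{proof}

\section{Problems}

The criteria of Theorems \ref{main} and \ref{compact} apply to every symbol, but they involve an infimum. Proposition \ref{Knorm} indicates why a closed formula is not to be expected in general, though one may exist for special classes.

\begin{prob}
Decide from its zeros whether a Blaschke product with zeros in $[0,1)$ belongs to $T[H^\infty]$.
\end{prob}

Theorem \ref{blaschke} does this unless $\{M_k\}\in\ell^2\setminus\ell^1$, where both answers occur. For zeros not confined to a radius, we have not solved Problem 4.3 of \cite{AJS} on Blaschke products in $\BRV$.

\begin{prob}
Which sets are contained in $\{\theta:V(g,\theta)=\infty\}$ for some $g\in T[H^\infty]$?
\end{prob}

By Theorems \ref{ae} and \ref{dim}, such sets have measure zero and may have dimension one. Finally, Theorem \ref{nospan} rules out only finite sums.

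\begin{prob}
Is every $g\in T[H^\infty]$ the sum of a series of analytic functions whose arc-length diameters are summable?
\end{prob}

\end{document}
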